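\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title{Fourier transform of BV functions:\\ a short proof of the weighted Plancherel identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
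Beretti and Gennaioli proved that the $L^2$-jump product of two bounded {\rm BV} (bounded variation) functions is the limit of weighted Plancherel integrals over large balls. We give a short proof of their theorem in full generality, with no heat flow, Tauberian theorem or nonlocal limit formula. We recover the jump at a point from a smooth frequency cut-off of the gradient, and then integrate against the gradient itself. The same argument gives the asymptotics over dilates of a convex body.
\end{abstract}

\tableofcontents

\section{Introduction}

Reading the jumps of a function from its high frequencies is an old theme of harmonic analysis. In one variable, Fej\'er~\cite{Fej13} recovered the jump at a point from the differentiated Fourier series, and Wiener~\cite{Wie24} recovered the sum of the squared jumps from quadratic means of the Fourier coefficients. In several variables, such means were studied by Agmon and H\"ormander~\cite{AH76} for densities on submanifolds, and by Strichartz~\cite{Str90} for fractal measures. The case of gradients of bounded {\rm BV} functions was settled by Beretti and Gennaioli~\cite{BG24}.

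In Section~\ref{sec:main}, we show that their theorem can be proved in the same way as Wiener's lemma: one establishes a pointwise formula of Fej\'er type and integrates it.

Throughout, $d\geq1$, the functions $u$ and $v$ are real-valued, $\hat u$ is the Fourier transform of $u$, and $B_R=\{\xi\in\R^d:|\xi|<R\}$. We write $J_u$ for the jump set of $u$, $\nu_u$ for its normal, and $u^\pm$ for the one-sided limits. These notions are recalled in Section~\ref{sec:main}. The following quantity was introduced in \cite{BG24}.

\begin{defn}[$L^2$-jump product]
For $u,v\in\BV(\R^d)\cap L^\infty(\R^d)$, set
\begin{equation*}
\J(u,v)=\int_{J_u\cap J_v}(u^+-u^-)(v^+-v^-)\,\nu_u\cdot\nu_v\de\Hd
\qquad\text{and}\qquad \J(u)=\J(u,u).
\end{equation*}
\end{defn}

The result we prove is \cite[Thm.~1.2]{BG24}.

\begin{teo}[Beretti--Gennaioli]\label{thm:main}
Every pair $u,v\in\BV(\R^d)\cap L^\infty(\R^d)$ satisfies
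\begin{equation}\label{eq:mixed}
\lim_{R\to+\infty}\frac{2\pi^2}{R}\int_{B_R}|\xi|^2\,\hat u(\xi)\,\overline{\hat v(\xi)}\de\xi=\J(u,v).
\end{equation}
For $v=u$, this reads
\begin{equation}\label{eq:diagonal}
\lim_{R\to+\infty}\frac{2\pi^2}{R}\int_{B_R}|\xi|^2|\hat u(\xi)|^2\de\xi=\J(u).
\end{equation}
\end{teo}

Let us compare our proof with the earlier ones. The argument in \cite{BG24}, which is the only one we know of for the full statement, builds on the study of the heat content in \cite{MPPP07}. The derivative of the heat content is analysed for small times by a blow-up \cite[Prop.~2.10]{BG24}. It is then rewritten as a Laplace transform, and Karamata's Tauberian theorem converts the Gaussian weight into the characteristic function of a ball. We keep from that proof the idea of blowing up $u$ under an integral against a gradient measure. Our observation is that the blow-up only needs a kernel with integrable gradient. It can therefore be carried out for a weight that is already as close as we like to the characteristic function of the ball, and then nothing is left for a Tauberian theorem to do. The resulting formula is linear in $u$, which also makes the passage from \eqref{eq:diagonal} to \eqref{eq:mixed} immediate.

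When $u$ is the characteristic function of a set, a streamlined proof of \eqref{eq:diagonal} was given by Antezana, Levi, Marzo and Ortega-Cerd\`a \cite[Sec.~2]{ALMO26}. They squeeze the sharp cut-off between smooth ones, and so do we. However, they obtain the limit for smooth cut-offs from D\'avila's theorem on nonlocal approximations of the total variation \cite{Dav02}, through the identity $|u(x)-u(y)|^2=|u(x)-u(y)|$, which is special to sets. For general $u$, they take \eqref{eq:diagonal} as an input. Quadratic analogues of D\'avila's theorem are known \cite{Pol17}, but invoking them would move the work into their proofs. Here the limit for smooth cut-offs is computed directly. The one result on {\rm BV} functions that we quote is the textbook description of the gradient on the jump set, which \cite{BG24} uses as well.

In Section~\ref{sec:convex}, we take advantage of the fact that our cut-offs need not be radial. The proof then shows that each jump contributes to the frequencies along its own normal line.

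\begin{cor}\label{cor:convex}
Let $K\subset\R^d$ be a compact convex set with the origin in its interior. Every $u\in\BV(\R^d)\cap L^\infty(\R^d)$ satisfies
\begin{equation}\label{eq:convex}
\lim_{R\to+\infty}\frac{4\pi^2}{R}\int_{RK}|\xi|^2|\hat u(\xi)|^2\de\xi
=\int_{J_u}(u^+-u^-)^2\,\mathcal H^1(K\cap\R\nu_u)\de\Hd.
\end{equation}
\end{cor}

For $L^2$ densities on $\mathcal C^1$ submanifolds, limits of this form go back to \cite{AH76}; see also \cite[Sec.~7.1]{Hor83}.

\section{Frequency cut-offs and {\rm BV} functions}\label{sec:main}

We first fix the notation, for which our reference is \cite{AFP00}. The Fourier transform is normalized by
\begin{equation*}
\hat u(\xi)=\int_{\R^d}u(x)e^{-2\pi i\xi\cdot x}\de x,
\end{equation*}
and the dot product is extended to complex vectors without conjugation. The space $\BV(\R^d)$ consists of the functions $u\in L^1(\R^d)$ whose distributional gradient $Du$ is a finite vector measure. It is convenient to treat jump points and points of approximate continuity together.

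\begin{defn}[Step point]
We call $x\in\R^d$ a step point of $u\in L^1(\R^d)$ if there are $a,b\in\R$ and a unit vector $\nu$ such that, as functions of $z$,
\begin{equation}\label{eq:step}
u(x+z/R)\longrightarrow b+(a-b)\one_{\{z\cdot\nu>0\}}\quad\text{in }L^1_{\rm loc}(\R^d)\quad\text{as }R\to+\infty.
\end{equation}
The jump vector of $u$ is $j_u(x)=(a-b)\nu$ at step points, and $j_u(x)=0$ elsewhere.
\end{defn}

Up to a change of variables, \eqref{eq:step} with $a\neq b$ is the usual definition of $x\in J_u$, with $(u^+,u^-,\nu_u)=(a,b,\nu)$. This triple is unique up to replacing it by $(b,a,-\nu)$, so $j_u$ is well defined, and it is a Borel function \cite[Prop.~3.69]{AFP00}. With $a=b$, \eqref{eq:step} says that $x$ lies outside the approximate discontinuity set $S_u$. Thus the points that are not step points are those of $S_u\setminus J_u$. Since $j_u$ vanishes outside $J_u$, we have
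\begin{equation}\label{eq:J}
\J(u,v)=\int_{\R^d}j_u\cdot j_v\de\Hd.
\end{equation}

We use the following part of the classical structure theorem; see \cite[Lem.~3.76 and Thm.~3.78]{AFP00}.

\begin{teo}[Federer--Vol'pert]\label{thm:FV}
If $u\in\BV(\R^d)$, then $S_u\setminus J_u$ is negligible for both $\Hd$ and $|Du|$, and the restriction of $Du$ to $J_u$ is the measure $j_u\Hd$.
\end{teo}

In particular, if $u$ is also bounded, then $\J(u)\leq2\|u\|_{L^\infty}|Du|(\R^d)<+\infty$.

We come to the pointwise formula. It is a version in several variables of Fej\'er's formula, with a smooth cut-off in the spirit of the concentration factors of Gelb and Tadmor~\cite{GT99}. For the Gaussian, the uniform bound below is used in \cite{BG24} and in \cite{BSS25}.

\begin{prop}\label{prop:jump}
For $u\in L^1(\R^d)\cap L^\infty(\R^d)$, $\varphi\in\mathcal C_c^\infty(\R^d)$ and $R>0$, set
\begin{equation*}
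W_Ru(x)=\frac1R\int_{\R^d}\varphi(\xi/R)\,2\pi i\xi\,\hat u(\xi)\,e^{2\pi i\xi\cdot x}\de\xi.
\end{equation*}
Then $|W_Ru(x)|\leq\|u\|_{L^\infty}\|\nabla\hat\varphi\|_{L^1}$ for all $x$ and $R$. At every step point $x$, with $\nu$ as in \eqref{eq:step},
\begin{equation}\label{eq:jump}
\lim_{R\to+\infty}W_Ru(x)=j_u(x)\int_\R\varphi(t\nu)\de t.
\end{equation}
\end{prop}

\begin{proof}
The Fourier transform of $z\mapsto u(x+z/R)$ is $\eta\mapsto R^d\hat u(R\eta)e^{2\pi iR\eta\cdot x}$, and that of $\eta\mapsto2\pi i\eta\,\varphi(\eta)$ is $-\nabla\hat\varphi$. Hence, substituting $\xi=R\eta$ and using $\int f\hat g=\int\hat fg$, we find
\begin{equation*}
W_Ru(x)=-\int_{\R^d}u(x+z/R)\,\nabla\hat\varphi(z)\de z,
\end{equation*}
which gives the bound.

Let $x$ be a step point. We may insert the limit \eqref{eq:step} in the last integral. Indeed, the convergence holds in $L^1(B_M)$ for every $M$, and the contribution of $\{|z|\geq M\}$ tends to zero as $M\to+\infty$, uniformly in $R$, because $u$ is bounded and $\hat\varphi$ is a Schwartz function. The constant $b$ contributes nothing, since $\int\nabla\hat\varphi=0$. The divergence theorem on the half-space $\{z\cdot\nu>0\}$, whose outer normal is $-\nu$, then gives
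\begin{equation*}
\lim_{R\to+\infty}W_Ru(x)=-(a-b)\int_{\{z\cdot\nu>0\}}\nabla\hat\varphi(z)\de z=j_u(x)\,g(0),
\quad\text{where}\quad g(s)=\int_{\{z\cdot\nu=s\}}\hat\varphi\de\Hd.
\end{equation*}
By Fourier inversion in $\R^d$, we have $\varphi(t\nu)=\int_\R g(s)e^{2\pi ist}\de s$. By Fourier inversion in $\R$, it follows that $g(0)=\int_\R\varphi(t\nu)\de t$.
\end{proof}

It remains to integrate \eqref{eq:jump} against $Du$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\in\mathcal C_c^\infty(\R^d)$. Since $u$ is real, $\int e^{2\pi i\xi\cdot x}\de Du(x)=-2\pi i\xi\,\overline{\hat u(\xi)}$, so Fubini's theorem yields
\begin{equation*}
\frac{4\pi^2}{R}\int_{\R^d}\varphi(\xi/R)\,|\xi|^2|\hat u(\xi)|^2\de\xi=\int_{\R^d}W_Ru\cdot\de Du.
\end{equation*}
By Proposition~\ref{prop:jump} and Theorem~\ref{thm:FV}, the functions $W_Ru$ are uniformly bounded and converge $|Du|$-almost everywhere. Their limit \eqref{eq:jump} vanishes outside $J_u$, and on $J_u$ we have $Du=j_u\Hd$. Therefore, by dominated convergence,
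\begin{equation}\label{eq:smooth}
\lim_{R\to+\infty}\frac{4\pi^2}{R}\int_{\R^d}\varphi(\xi/R)\,|\xi|^2|\hat u(\xi)|^2\de\xi
=\int_{J_u}|j_u|^2\left(\int_\R\varphi(t\nu_u)\de t\right)\de\Hd.
\end{equation}

Given $0<\varepsilon<1$, choose smooth functions $\varphi_\pm$ with
\begin{equation*}
\one_{B_{1-\varepsilon}}\leq\varphi_-\leq\one_{B_1}\leq\varphi_+\leq\one_{B_{1+\varepsilon}}.
\end{equation*}
Their integrals along any line through the origin lie between $2(1-\varepsilon)$ and $2(1+\varepsilon)$. As $|\xi|^2|\hat u|^2\geq0$, applying \eqref{eq:smooth} to $\varphi_\pm$ shows that the lower and upper limits of $\frac{2\pi^2}{R}\int_{B_R}|\xi|^2|\hat u|^2\de\xi$ lie between $(1-\varepsilon)\J(u)$ and $(1+\varepsilon)\J(u)$. Letting $\varepsilon\to0$ proves \eqref{eq:diagonal}.

Last, take a radial $\varphi$ whose integral along lines through the origin is $1$. Then \eqref{eq:jump} and Theorem~\ref{thm:FV} give $j_w=\lim_RW_Rw$ at $\Hd$-almost every point, for each $w\in\{u,v,u+v\}$. Since $W_R$ is linear, $j_{u+v}=j_u+j_v$ holds $\Hd$-almost everywhere, and \eqref{eq:J} gives
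\begin{equation*}
\J(u+v)-\J(u)-\J(v)=2\J(u,v).
\end{equation*}
On the other hand, $|\hat u+\hat v|^2-|\hat u|^2-|\hat v|^2=2\operatorname{Re}(\hat u\overline{\hat v})$, and the integral in \eqref{eq:mixed} is real because $\xi\mapsto-\xi$ conjugates its integrand. Thus \eqref{eq:mixed} follows from \eqref{eq:diagonal} applied to $u+v$, $u$ and $v$.
\end{proof}

\begin{rem}
The proof never compares the geometry of $J_u$ with that of $v$. In particular, it does not appeal to two facts used in \cite{BG24}: that the Cantor part of $Dv$ does not charge $J_u$, and that $\nu_u=\pm\nu_v$ holds $\Hd$-almost everywhere on $J_u\cap J_v$.
\end{rem}

\section{Fourier asymptotics over convex bodies}\label{sec:convex}

Formula \eqref{eq:smooth} holds for every $\varphi\in\mathcal C_c^\infty(\R^d)$, so replacing the ball by a convex body only changes the choice of $\varphi_\pm$.

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
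Call $I$ the right-hand side of \eqref{eq:convex}, and note that $I\leq\operatorname{diam}(K)\,\J(u)<+\infty$. For $0<r<s$, the compact set $rK$ lies in the interior of $sK$. Hence, given $0<\varepsilon<1$, there are smooth functions $\varphi_\pm$ with
\begin{equation*}
\one_{(1-\varepsilon)K}\leq\varphi_-\leq\one_K\leq\varphi_+\leq\one_{(1+\varepsilon)K}.
\end{equation*}
For every unit vector $\nu$, their integrals along $\R\nu$ lie between $(1-\varepsilon)\mathcal H^1(K\cap\R\nu)$ and $(1+\varepsilon)\mathcal H^1(K\cap\R\nu)$. By \eqref{eq:smooth}, the lower and upper limits of $\frac{4\pi^2}{R}\int_{RK}|\xi|^2|\hat u|^2\de\xi$ lie between $(1-\varepsilon)I$ and $(1+\varepsilon)I$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\end{document}
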